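# Measured foliations, D1-branes and holomorphic bundles on noncommutative surfaces of any genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kronecker foliation is known to give a D1-brane description of noncommutative two-tori, in which the tensor product of holomorphic vectors counts triangles. We extend this description to translation surfaces of every genus. To a foliation without saddle connections and a closed transversal we attach a smooth algebra of open strings with a Dolbeault operator. Different transversals give Morita equivalent algebras, and every D1-brane gives a holomorphic bundle. We show that the tensor product and all transversal higher products of these bundles count immersed polygons. We then prove that every holomorphic bundle comes from a D1-brane. The indecomposable bundles are classified by a primitive homotopy class of transversals and a Jordan block.

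## 1 Introduction

The leaf space of a foliation is one of the basic examples of a noncommutative space [2]. For the Kronecker foliation it is a noncommutative two-torus. Kajiura [1] read this example in terms of D1-branes. A brane is a cycle transversal to the leaves, an open string is a segment of a leaf, and a change of brane is a Morita equivalence. His main application was that the tensor product of Schwarz's holomorphic vectors [3] is the product $m_2$ of the Fukaya category.

In genus one this picture has since been completed. Polishchuk and Schwarz related the standard holomorphic bundles to the derived category of an elliptic curve [4]. Polishchuk proved that every holomorphic bundle is an iterated extension of standard ones [5]. The higher products were treated in [6, 7], and Fukaya studied Lagrangian foliations of higher dimensional tori [8]. All these works concern tori. In higher genus, the $C^*$-algebras of interval exchanges and translation flows and their K-theory have been studied [9, 10], and so have Fukaya categories [11, 12]. To our knowledge, no theory of holomorphic bundles has connected the two.

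The difficulty lies in the singular points, which cut the space of open strings into infinitely many intervals. If functions are required to vanish at all the ends of these intervals, or at none, the Dolbeault cohomology is infinite dimensional. Moreover, the torus action and the constant curvature connections used in [4, 5] are no longer available.

In this paper we impose vanishing at an end exactly when the singular point lies on the left of the string. For any translation surface, and all but countably many directions of the foliation, we then prove the following.

1. The open strings on any two D1-branes form Morita equivalent algebras, and each D1-brane defines a holomorphic bundle (Theorem 1).
2. For branes in general position, all the products $m_k$ of these bundles count immersed polygons in the punctured surface (Theorem 2).
3. Every holomorphic bundle comes from a D1-brane, and the indecomposable ones can be listed (Theorem 3).

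Thus both the correspondence of [1] and the classification of [5] have counterparts in every genus.

Several ingredients have predecessors. The half-open boundary condition is modelled on the half-open intervals of microlocal sheaf theory [13]. Non-Hausdorff spaces were used to compute Fukaya categories in [14]. The derivation of polygons by homotopy transfer follows [15], and its version with step functions and delta functions follows [16]. Our classification ends in a matrix problem of Gelfand–Ponomarev type [17], the "nets" of [12]; compare also the train tracks of [18]. What is new is the algebra, and the reduction of an arbitrary holomorphic structure over it to such a finite problem.

The plan is as follows. Section 2 constructs the algebras and the Morita equivalences. Section 3 identifies the products with polygon counts. Section 4 classifies the holomorphic bundles, and Section 5 discusses the scope of the results.

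## 2 Measured foliation and Morita equivalence

We describe the space of open strings in Subsection 2.1 and their product in Subsection 2.2. Projective modules are constructed in Subsection 2.3.

### 2.1 Measured foliation and open strings

Let $S$ be a closed connected Riemann surface with a nonzero holomorphic one-form $\omega=dx+i\,dy$. Let $\Sigma$ be a nonempty finite set containing the zeros of $\omega$, and put $S^\circ=S\setminus\Sigma$. The leaves are the vertical lines $x=\mathrm{const}$ in $S^\circ$. **We assume throughout that no leaf has both ends in $\Sigma$.** This holds for $e^{i\phi}\omega$ for all but countably many $\phi$.

By Keane's theorem, every half-leaf which does not end in $\Sigma$ is then dense [19, 20]. It follows that a given horizontal segment meets every sufficiently long vertical segment. Otherwise a limit of longer and longer segments would contain an infinite half-leaf missing its interior. Apply this to a short horizontal segment starting in $\Sigma$. We find that, for each $\eta>0$, immersed rectangles of width $\eta$ in $S^\circ$ have bounded height.

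A *transversal* is a nonempty closed one-manifold $L$ immersed in $S^\circ$ with $dx>0$ along it. One obtains examples by closing up a recurrent leaf and tilting it. A vertical segment of length one meets a given transversal a bounded number of times. A *brane* is a transversal with a flat complex vector bundle $V$ of positive rank, and we also denote it by $L$.

A *string* from $L$ to $L'$ is a triple $\gamma=(a,t,b)$ such that the vertical path of signed length $t$ from $a\in L$ stays in $S^\circ$ and ends at $b\in L'$. The strings form a one-manifold $P(L,L')$ with local coordinate $x$. Locally $t$ is the difference of the heights of $L'$ and $L$, so all its derivatives are bounded. As $x$ varies, a string ceases to exist only when it runs into $\Sigma$. The limit string passes exactly one point of $\Sigma$, by our assumption, and has $t\neq0$. Adding these limits as *ends* gives a manifold with boundary $\bar P(L,L')$.

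**Lemma 1.** *Every component of $\bar P(L,L')$ is a circle or a compact interval. Given $\eta>0$, all but finitely many components are intervals of length at most $\eta$ on which $t$ has no zero.*

*Proof.* Suppose a string with large $|t|$ could be moved a distance $\eta/2$ in one direction. Since $dt/dx$ is bounded, it would sweep out a tall rectangle of width $\eta/2$, which is impossible. So a component on which $|t|$ becomes large is an interval of length at most $\eta$, and $t$ has no zero on it. In particular, $t$ is bounded on each component. Each set $\{|t|\le T\}$ is compact, and so it meets only finitely many components. ∎

We call the intervals in the second statement *$\eta$-thin*. An end is *cut* if, for nearby strings, the singular point is on the left of an observer walking from $a$ to $b$. Otherwise it is *free*:

| | $t>0$ | $t<0$ |
|---|---|---|
| left end | cut | free |
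| right end | free | cut |

A thin component has one end of each kind.

### 2.2 Measured foliation and noncommutative surface

Let $\mathcal E(L,L')$ be the space of smooth sections $f(\gamma)\in\mathrm{Hom}(V_a,V'_b)$ on $\bar P(L,L')$ with two properties:

- $f$ vanishes to infinite order at the cut ends;
- $f$ and its derivatives decay faster than any power of $|t|$.

Strings interact by joining. For $f_1\in\mathcal E(L,L')$ and $f_2\in\mathcal E(L',L'')$ put

$$(f_2f_1)(\gamma)=\sum_{\gamma=\gamma_2\gamma_1}f_2(\gamma_2)f_1(\gamma_1).\tag{1}$$

The sum runs over the points of $L'$ on the leaf of $\gamma$. Fix $\tau$ with $\mathrm{Im}\,\tau>0$, and define

$$\bar\partial f=\frac{df}{dx}+\kappa t f,\qquad \kappa=-2\pi i\tau,\qquad \mathrm{Re}\,\kappa>0.\tag{2}$$

**Lemma 2.** *The product (1) lies in $\mathcal E(L,L'')$. It is associative, and $\bar\partial$ is a derivation for it.*

*Proof.* Follow one term as $x$ varies, until $\gamma_1$ or $\gamma_2$ runs into a singular point. There is only one such point on the limit leaf.

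If exactly one of the two strings passes it, then $\gamma$ passes it in the same direction. So $\gamma$ reaches an end of the same kind, and the term is flat there if that end is cut.

If both strings pass it, they do so in opposite directions, and one of the two ends is cut. The term then vanishes to infinite order and extends smoothly by zero.

There are boundedly many terms for each unit interval of values of $t(\gamma_1)$. Hence the sum converges uniformly with all derivatives and decays rapidly. Associativity follows from absolute convergence. The Leibniz rule follows from $t(\gamma_2\gamma_1)=t(\gamma_2)+t(\gamma_1)$. ∎

Thus $\mathcal A_L=\mathcal E(L,L)$ is an algebra. Its unit $1_L$ is supported on the diagonal $\{(a,0,a)\}$. For an embedded circle with the trivial line bundle, $\mathcal A_L$ consists of series $\sum a_n(x)U^n$, where $U$ implements the first return map, an interval exchange.

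The same definitions make sense on a torus with $\Sigma=\emptyset$. For straight cycles they give the smooth noncommutative torus and its Heisenberg modules. The operator (2) is then the operator $-\tau\nabla_1+\nabla_2$ of [1].

Let $\Phi(\gamma,\gamma')$ denote parallel transport for $\bar\partial$ along a component. It is $\exp(-\kappa\int_{\gamma'}^{\gamma}t\,dx)$ times the transport in the flat bundles. On an $\eta$-thin component, with $\eta\le1$, put

$$hu(\gamma)=\int_{\text{cut end}}^{\gamma}\Phi(\gamma,\gamma')u(\gamma')\,dx'.\tag{3}$$

By the table, the exponential factor has modulus at most one. Hence $\sup|hu|\le c\eta\sup|u|$, with $c$ independent of the component. The higher derivatives are controlled by $(hu)'=u-\kappa t\,hu$. So $h$ inverts $\bar\partial$ on the thin components and preserves rapid decay. In particular, $\bar\partial$ has finite dimensional kernel and cokernel.

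### 2.3 Projective modules and Morita equivalence

Fix a transversal $C$ with the trivial line bundle, and put $\mathcal A=\mathcal A_C$. As in [4, 5], a *holomorphic bundle* is a finitely generated projective right $\mathcal A$-module $E$ with a linear map $\nabla:E\to E$ satisfying

$$\nabla(ea)=(\nabla e)a+e\,\bar\partial a .$$

These form a dg category. The morphism complex has a copy of $\mathrm{Hom}_{\mathcal A}(E,E')$ in each of the degrees 0 and 1, with differential $f\mapsto\nabla'f-f\nabla$. Holomorphic maps are the closed elements of degree zero. For a brane $L$ we put $E_L=(\mathcal E(C,L),\bar\partial)$.

**Theorem 1.** *Each $E_L$ is a holomorphic bundle, and $\mathrm{Hom}_{\mathcal A}(E_L,E_{L'})=\mathcal E(L,L')$ with differential $\bar\partial$. The product (1) gives isomorphisms*

$$\mathcal E(L',L'')\otimes_{\mathcal A_{L'}}\mathcal E(L,L')\simeq\mathcal E(L,L'').$$

*Hence all the algebras $\mathcal A_L$ are Morita equivalent, and the category of holomorphic bundles does not depend on $C$.*

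*Proof.* Every point of $L$ lies on a dense half-leaf, so it is joined to $L'$ by a string. Cover $L$ by small intervals which such strings carry injectively into $L'$. Take a partition of unity $\sum\chi_j^2=1$ and local frames of the bundles. Using these strings and their reverses, we obtain a finite sum

$$1_L=\sum_i g_if_i,\qquad f_i\in\mathcal E(L,L'),\quad g_i\in\mathcal E(L',L).$$

The map $u\mapsto\sum ug_i\otimes f_i$ inverts the product map.

Now take $L'=C$. The $f_i$ and $g_i$ exhibit $E_L$ as a summand of a finite free module. A module map $\varphi$ from $E_L$ to another brane module is multiplication by $\sum\varphi(g_i)f_i$, and this element is unique. The statements about $\bar\partial$ follow from the Leibniz rule. Finally, a change of base from $C$ to $C'$ is given by $E\mapsto E\otimes_{\mathcal A}\mathcal E(C',C)$, with the operator $\nabla\otimes1+1\otimes\bar\partial$. ∎

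An orientation preserving affine automorphism of $(S,\Sigma)$ carries the foliation in one direction to the foliation in another. It multiplies $x$ by a constant and divides $t$ by the same constant, so it only rescales $\bar\partial$. The two directions therefore give Morita equivalent algebras. This replaces the action of $SL(2,\mathbb Z)$ on the slope in [1].

## 3 Relation to the homological mirror symmetry

We first define the polygon counts, and then derive them from the product (1).

### 3.1 Polygons

We say that branes $L_0,\dots,L_m$ are in *general position* if the following hold.

- Any two of them intersect transversally.
- All the intersection points of the different pairs lie on distinct leaves, none of which ends in $\Sigma$.
- For $i<j$, the function $t$ has a zero on each circle in $P(L_i,L_j)$.

We shall see in Subsection 4.3 that every finite sequence of holomorphic bundles can be represented in this way.

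For $i<j$, an intersection point of $L_i$ and $L_j$ is a zero of $t$ on $P(L_i,L_j)$. It has degree 0 if $dt/dx>0$, and degree 1 otherwise. Let $CF(L_i,L_j)$ be the sum of the spaces $\mathrm{Hom}(V_i,V_j)$ over these points.

A *polygon* is an orientation preserving immersion of a disk with $k+1$ convex corners into $S^\circ$, up to reparametrization. Its sides lie, in clockwise order, on $L_{i_0},\dots,L_{i_k}$ with $i_0<\dots<i_k$. The corner $p_j$ between $L_{i_{j-1}}$ and $L_{i_j}$ is an input. The remaining corner $p_0$ is the output. A corner is *extremal* if $x$ has a local extremum there.

**Lemma 3.** *A polygon has exactly two extremal corners, and it is swept out by vertical segments from its lower to its upper boundary. A bigon or triangle immersed in the closed surface $S$ in the same way never covers a zero of $\omega$.*

*Proof.* Let $Z$ be the number of zeros covered, counted with multiplicity. The tangent to the boundary turns through $2\pi(1+Z)$. It is never vertical along a side. At a convex corner it passes a vertical direction once if the corner is extremal, and otherwise not at all. Hence there are $2(1+Z)$ extremal corners. This number is 2 if $Z=0$, and $k\le2$ forces $Z=0$.

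When $Z=0$, the boundary consists of two arcs on which $x$ is monotone. The function $y$ is bounded on the disk and increases along the leaves. So every leaf enters through the lower arc and leaves through the upper arc, at the point with the same $x$. ∎

Comparing slopes at the corners shows that an input has degree 0 exactly when it is extremal. The output has degree 1 exactly when it is extremal. Define

$$m_k(v_k,\dots,v_1)=\sum_{\Delta}(-1)^{n(\Delta)}\,e^{2\pi i\tau\,\mathrm{Area}(\Delta)}\,\mathrm{hol}_\Delta(v_k,\dots,v_1).\tag{4}$$

Here $v_j$ is an element at $p_j$, and $\mathrm{hol}_\Delta$ is the element at $p_0$ obtained by composing the $v_j$ with the parallel transports along the sides. The integer $n(\Delta)$ counts the corners of degree 1 at which the side of smaller index belongs to the lower boundary. Up to the choice of sign conventions, these are the usual products of the Fukaya category of a surface [11].

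### 3.2 The tensor product and the higher products

By the *directed* category on $E_{L_0},\dots,E_{L_m}$ we mean the one which keeps the identities and the morphisms from $i$ to $j$ for $i<j$.

**Theorem 2.** *For branes in general position, the sums (4) are finite and satisfy the $A_\infty$ relations. The resulting directed $A_\infty$-category is quasi-isomorphic to the directed dg category of the holomorphic bundles $E_{L_0},\dots,E_{L_m}$.*

The proof occupies the rest of this subsection.

• *Step functions and delta functions*

By (3), the sections supported on finitely many components form a quasi-isomorphic subcategory. We enlarge it as follows. For the pair $i<j$, allow finitely many jumps in both degrees, and finitely many delta functions in degree 1. They may occur only on the leaves through the degree 1 points of $L_a\cap L_b$ with $i\le a<b\le j$.

The two factors of a product have their singularities on different leaves. So (1) is still defined and obeys the Leibniz rule. The enlargement is again a quasi-isomorphism. Indeed, a singularity in degree 1 is removed by solving $\bar\partial f=u$ locally, and $f$ is smooth whenever $\bar\partial f$ is.

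Orient $\bar P(L_i,L_j)$ to the right where $t>0$ and to the left where $t<0$. Each oriented arc starts at a point of degree 0 or at a cut end. It stops at a point of degree 1 or at a free end. We define maps $\iota$ from $CF$, $\Pi$ to $CF$, and $h$ of degree $-1$.

- For $v$ at a point $p$ of degree 0, $\iota v$ equals $\Phi(\cdot,p)v$ on the two arcs leaving $p$ and is zero elsewhere. For $v$ at a point $q$ of degree 1, $\iota v=v\,\delta_q$.
- In degree 0, $\Pi$ is evaluation at the points of degree 0. In degree 1, $(\Pi u)(q)$ is the integral of $\Phi(q,\cdot)u\,dx$ over the interval formed by $q$ and the two arcs entering it.
- The map $h$ is given by (3), with the integral starting at the beginning of the arc. It ignores delta functions at the points of degree 1.

The fundamental theorem of calculus gives

$$\Pi\iota=1,\qquad 1-\iota\Pi=\bar\partial h+h\bar\partial .$$

In degree 1 the second identity says that $hu$ jumps by $-(\Pi u)(q)$ at $q$. It also shows that $\iota$ and $\Pi$ are chain maps for the differential $\Pi\bar\partial\iota$ on $CF$. This differential is (4) for $k=1$, since $\iota v$ jumps down at the right end of its support and up at the left end.

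• *Trees and polygons*

We use the homotopy transfer theorem [15], with signs in the shifted convention. It gives a quasi-isomorphic $A_\infty$ structure on $CF$, in which $m_k$ for $k\ge2$ is a sum over planar binary trees. The leaves of a tree carry $\iota$, the internal edges carry $-h$, and the root carries $\Pi$. The vertices carry $(f_2,f_1)\mapsto(-1)^{\deg f_2}f_2f_1$.

The map $h$ kills degree 0 and takes its values in degree 0. A product of two elements of degree 1 vanishes. Hence every internal edge is reached from a single input of degree 0, by attaching inputs of degree 1 one at a time.

Consider such a branch. The section $\iota v$ describes a string which grows from $p$ and moves along one of the two arcs. It acquires the factor $e^{-\kappa\,\mathrm{Area}}$ of the region it sweeps.

Multiplication by $\delta_q$ selects the moment when an endpoint of the string reaches $q$, and moves that endpoint to the next brane. The length $t$ is unchanged and nonzero. So $h$ continues the sweep in the same direction. The boundary has acquired a corner at $q$, and this corner is convex exactly because $q$ has degree 1.

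There are two possibilities at the root.

*(a) The last factor has degree 1.* Then $\Pi$ continues the sweep until the string shrinks to a point of degree 1. If the string reaches a free end first, the contribution is zero. We obtain a polygon whose extremal corners are $p$ and the output.

*(b) Two branches are multiplied.* Their product is evaluated at a point $p_0$ of degree 0. By (1), this is a sum over pairs consisting of a string from $p_0$ to the intermediate brane and its reverse. The two have opposite signs of $t$, so one arrives from the left and the other from the right. The two swept regions join into a polygon. Its corner at $p_0$ is convex and is not extremal.

Conversely, by Lemma 3 any polygon can be swept out from its extremal inputs. If the output is not extremal, we stop at the vertical segment through it. The order of the corners in $x$ determines the tree. So the terms of the tree sums correspond bijectively to polygons, with the weights of (4). They are finite in number, because all the sections involved live on finitely many components and have finitely many delta functions.

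It remains to check the sign. The map $h$ takes a delta function to a positive step for a sweep to the right, and to a negative step for a sweep to the left. The target brane is on top in the first case and at the bottom in the second. Combining this with the signs of the vertex and of $-h$, each degree 1 input gives $+1$ on the upper boundary and $-1$ on the lower one. In case (a) the final $\Pi$ replaces $-h$. This gives one more factor $-1$ exactly when the output is the rightmost corner, that is, when $L_{i_0}$ is its lower side. The total is $(-1)^{n(\Delta)}$. ∎

Case (b) with $k=2$ is the statement of [1] in our setting: the tensor product of holomorphic vectors is a sum over triangles. The theta series of the torus are replaced by finite sums.

## 4 Classification of holomorphic bundles

We first make a holomorphic structure compactly supported by a gauge transformation. A small slit then turns it into a problem of linear algebra, whose solution is a brane. Finally we determine the indecomposable bundles.

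### 4.1 Reduction to compact support

Let $\mathcal C(L,L')$ be the space of continuous, rapidly decreasing sections which vanish at the cut ends. The proof of Lemma 2 shows that these spaces are closed under (1). We consider pairs $(L,A)$ with $A\in\mathcal C(L,L)$, which represent the operators $\bar\partial+A$.

A *horizontal map* $(L,A)\to(L',A')$ is a bounded $C^1$ section $f$ on $\bar P(L,L')$ which vanishes at the cut ends and satisfies

$$\bar\partial f=fA-A'f.\tag{5}$$

**Lemma 4.** *A horizontal map lies in $\mathcal C(L,L')$. If $A$ and $A'$ lie in the spaces $\mathcal E$, then it lies in $\mathcal E(L,L')$.*

*Proof.* Put $w=\min(1+|t|,M)^n$. Since $A$ and $A'$ decrease rapidly,

$$\sup w|fA-A'f|\le c_n\sup w|f|,$$

with $c_n$ independent of $M$. On the $\eta$-thin components we have $f=h(fA-A'f)$, and $w$ varies by a bounded factor on each of them. For small $\eta$, the supremum of $w|f|$ over these components is therefore at most half of the total supremum. So the total supremum equals the supremum over the finitely many other components, and this is bounded as $M\to\infty$.

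Now suppose that $A$ and $A'$ are smooth. If the derivatives of $f$ up to order $r$ lie in $\mathcal C$, the same holds for $fA-A'f-\kappa tf=df/dx$. Induction on $r$ finishes the proof. ∎

The Leibniz rule holds term by term in (1), so horizontal maps can be composed. Let $C_N$ denote $C$ with the trivial bundle of rank $N$.

**Lemma 5.** *Every pair $(C_N,A)$ is isomorphic to a pair $(C_N,B)$ in which $B$ has compact support in the open manifold $P(C,C)$.*

*Proof.* Let $\mathcal X$ be the Banach space of continuous matrix functions which vanish at the cut ends and have finite norm $\|f\|=\sup(1+|t|)^2|f|$. By (1), it satisfies $\|f_2f_1\|\le c\|f_2\|\|f_1\|$. For small $\eta$ we construct operators $H$ and $Q$ on $\mathcal X$ such that

$$\bar\partial Hu=u-Qu,\qquad\|H\|\le c\eta,\qquad\|Q\|\le c,$$

where $c$ is independent of $\eta$ and $Qu$ has compact support.

On the $\eta$-thin components take $H=h$ and $Q=0$. On the finitely many others, choose disjoint collars of the ends, of a common length $\eta'\le\eta$, on which $t\ne0$. Let $\chi$ be a cutoff function supported in a collar, equal to one near the end, with $|\chi'|\le2/\eta'$.

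- At a cut end, put $Hu=\chi\,hu$ and $Qu=(1-\chi)u-\chi'hu$, where $h$ integrates from that end.
- At a free end, put $Hu=\int\Phi\,\chi u\,dx$, integrating from the inner boundary of the collar, and $Qu=(1-\chi)u$.
- Away from the collars, put $Hu=0$ and $Qu=u$.

Each integral runs over a length at most $\eta'$, in the direction in which $|\Phi|\le1$. This gives the bounds.

For small $\eta$, the map

$$u\longmapsto A-A\,(Hu)+(Hu)(Qu)$$

is a contraction of the ball $\|u\|\le2\|A\|$. Let $u$ be its fixed point, and put $g=1-Hu$ and $B=Qu$. Then

$$\bar\partial g=B-u=gB-Ag,$$

so $g$ is a horizontal map from $(C_N,B)$ to $(C_N,A)$. For small $\eta$ it is invertible by the Neumann series. That series can be differentiated term by term, giving $\bar\partial g^{-1}=-g^{-1}(\bar\partial g)g^{-1}$. Hence $g^{-1}$ is horizontal as well. ∎

### 4.2 From nets to D1-branes

• *The slit*

The strings in the support of $B$ fill a compact subset of $S^\circ$. Choose a horizontal segment $I$, running to the right from a point $o\in\Sigma$ to a point $e$. Take it so short that it is embedded and misses both $C$ and these strings. Choose $e$ so that its leaf does not end in $\Sigma$.

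From each point of $\Sigma\cup\{e\}$, draw all the vertical segments, upwards and downwards, until they first meet $I$. We call them *seams*. Together with $I$ they cut $S$ into finitely many rectangles whose horizontal sides lie on $I$. This is the usual decomposition by first return to $I$ [20].

Each vertical side is a union of seams, and each seam belongs to one left side and one right side. The point $e$ is interior to one left side and to no right side.

Call $(L,A)$ *adapted* if $L$ misses $I$, and $A$ has compact support consisting of strings which miss $I$. Then $L$ crosses each rectangle $R$ in finitely many arcs from left to right. Choose a height function $y$ on $R$. Let $W_R$ be the finite dimensional space of sections $w$ of $V$ over these arcs which satisfy

$$\frac{dw}{dx}+\kappa yw+Aw=0.\tag{6}$$

For a seam $\sigma$, put $W_\sigma=\bigoplus_{a\in L\cap\sigma}V_a$. Taking boundary values identifies $W_R$ with the sum of the $W_\sigma$ along either vertical side. The partial sums from the bottom of the left side define a *left flag* in $W_R$. The partial sums from the top of the right side define a *right flag*. Each $W_\sigma$ is a graded piece of one flag of each kind.

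In general, a *net* is a finite family of finite dimensional spaces, each with a left and a right flag, together with a gluing. The gluing is a bijection from the nonzero graded pieces of the right flags to those of the left flags, with isomorphisms between corresponding pieces. A morphism between the nets of two adapted pairs is a family of maps $W_R\to W'_R$ which preserve the flags and commute with the gluing.

**Lemma 6.** *Adapted pairs with isomorphic nets are isomorphic.*

*Proof.* We show that each morphism of nets extends uniquely to a horizontal map which vanishes on the strings crossing $I$ upwards. Multiplication by $A$ or $A'$ does not change the points at which a string crosses $I$. So (5) separates into equations on three sets: the strings missing $I$, those crossing it upwards, and those crossing it downwards. The remaining strings pass through $e$ and are isolated.

*Strings missing $I$.* Inside a rectangle, (5) says that $f$ takes solutions of (6) to solutions. So it defines a map $W_R\to W_R'$. Continuity across a seam says that these maps commute with the gluing.

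On a left side, $f$ must vanish on the upward strings which pass a point of $\Sigma$, since these are cut ends. It must also vanish on the upward strings through $e$, by continuity. Together these conditions say that the left flag is preserved. On a right side the cut ends are the downward strings passing a point of $\Sigma$, and we obtain the right flag. Hence the admissible values of $f$ on this set are exactly the morphisms of nets.

*Strings crossing upwards.* Here $f=0$ solves (5).

*Strings crossing downwards.* Let $s(\gamma)$ be the least distance from $o$ to a point where $\gamma$ crosses $I$. When $\gamma$ moves to the left, $s$ decreases at unit speed until $\gamma$ reaches an end, which is free. So the set is a disjoint union of intervals, each with coordinate $s$ in a subinterval of $(0,|I|)$.

The right endpoint of such an interval is either a cut end or a string through $e$ which otherwise misses $I$. In the first case $f$ must be zero there. In the second case its value is prescribed by the morphism of nets. Hence (5) becomes

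$$f=f_0+h_I(fA-A'f).$$

Here $f_0$ is the parallel transport of the prescribed values, and $h_I$ integrates from the right endpoints. Multiplication by $A$ and $A'$ preserves $s$. In the norm $\sup e^{\lambda s}|f|$ it is therefore bounded independently of $\lambda$, while $\|h_I\|\le c/\lambda$. For large $\lambda$ there is a unique bounded continuous solution.

The three parts form a continuous section which vanishes at the cut ends. It satisfies (5) away from isolated points, and hence everywhere.

Finally, the extension respects composition. If $\gamma_2\gamma_1$ crosses $I$ upwards, so does one of its factors. If it misses $I$ and a factor crosses $I$, then again one factor crosses upwards. By uniqueness, mutually inverse morphisms of nets extend to mutually inverse horizontal maps. ∎

• *Splitting a net*

A *splitting* of a net is a direct sum decomposition of each of its spaces with two properties. Every member of either flag is a sum of summands, and the gluing maps summands onto summands. The next lemma is essentially known [12, 17], and we include a short proof.

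**Lemma 7.** *Every net has a splitting.*

*Proof.* We use induction on $\sum(\dim W)^2$. If each right flag has at most one nonzero piece, then by counting so does each left flag, and there is nothing to prove.

Otherwise, let $W$ have left flag $F$ and a right flag $G$ with at least two nonzero pieces. Put

$$X_i=F_i/F_{i-1},\qquad Y_j=G_j/G_{j-1},\qquad Z_{ij}=\frac{F_i\cap G_j}{F_{i-1}\cap G_j+F_i\cap G_{j-1}}.$$

Then $G$ induces a flag on $X_i$, and $F$ induces a flag on $Y_j$. Both have the graded pieces $Z_{ij}$.

Form a new net by replacing $W$ with the spaces $Y_j$. Give each $Y_j$ its induced flag on the left, and a one-step flag on the right, glued as before. Next, refine the right piece that was glued to $X_i$ by transporting the flag of $X_i$ to it. This piece may be one of the $Y_j$. Glue its new pieces to the left pieces $Z_{ij}$ of the $Y_j$.

The sum of the squared dimensions has decreased, so the new net splits. Its splitting decomposes every $Y_j$ and, by transport, every $X_i$. The two decompositions agree on $Z_{ij}$. Thus each summand of $Z_{ij}$ has a chosen lift to $X_i$ and a chosen lift to $Y_j$.

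These two lifts come from a common lift to $F_i\cap G_j$. Indeed, suppose that $u,v\in F_i\cap G_j$ have the same class in $Z_{ij}$. Write $u-v=a+b$ with $a\in F_{i-1}\cap G_j$ and $b\in F_i\cap G_{j-1}$. Then $u-a=v+b$ has the class of $u$ in $X_i$ and the class of $v$ in $Y_j$.

The common lifts form a decomposition of $W$ compatible with both flags. It induces the given decompositions of the $X_i$ and the $Y_j$, so it splits the original net. ∎

Now split the net of $(C_N,B)$. Each summand of $W_R$ belongs to one seam on the left side of $R$ and to one seam on the right side. For each summand, draw an arc across $R$ between these two seams. Join the arcs smoothly across the seams as the gluing prescribes. This gives a transversal $L$ which misses $I$.

On each arc, take the trivial bundle whose fibre is the corresponding summand, with the connection $d/dx-\kappa y$. The gluing joins these into a local system on $L$. By (6), the net of $(L,0)$ is isomorphic to the given one.

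Lemmas 5 and 6 now give an isomorphism $(C_N,A)\simeq(L,0)$. If $A$ is smooth, Lemma 4 shows that this isomorphism and its inverse lie in $\mathcal E$. Thus **every holomorphic structure on a free module is isomorphic to some $E_L$.**

### 4.3 Indecomposable bundles

A free homotopy class in $S^\circ$ is *primitive* if it is not a proper power. A transversal is never contractible, since $\int dx>0$ along it.

**Lemma 8.** *(a) The class of a connected transversal $L$ is a power $c^k$, $k\geq1$, of a primitive class $c$ which contains a transversal. For any transversal $L_c$ in $c$, every brane on $L$ is isomorphic to a brane on $L_c$.*

*(b) Let $L$ and $L'$ be connected transversals with primitive classes. Then $P(L,L')$ contains exactly one circle if the classes agree, and none otherwise.*

*Proof.* On the universal cover of $S^\circ$, the function $x$ is globally defined and every leaf separates. A lift of a transversal meets each leaf at most once.

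We claim that two lifts $\tilde L$ and $\tilde L'$ which are invariant under the same deck transformation $g\ne1$ meet the same leaves. Let $\ell$ be a leaf which meets $\tilde L$, and join $a\in\tilde L$ to $a'\in\tilde L'$ by a compact arc. Since $g$ shifts $x$ by a nonzero constant, the translates of this arc by $g^{\pm n}$ miss $\ell$ for large $n$. For such $n$, the points $g^na$ and $g^{-n}a$ lie on opposite sides of $\ell$. Hence so do $g^na'$ and $g^{-n}a'$, and $\tilde L'$ meets $\ell$.

The circles in $P(L,L')$ therefore correspond to the pairs of lifts whose stabilizers intersect nontrivially, modulo deck transformations. The group $\pi_1(S^\circ)$ is free, so the centralizer of a nontrivial element is generated by its primitive root. This gives (b).

For (a), let $g^k$ generate the stabilizer of $\tilde L$, with $g$ primitive. By the claim, $\tilde L$ and $g\tilde L$ meet the same leaves. The union of these leaves is thus an open $g$-invariant set. Its quotient by $g$ maps submersively to a circle, with leaves as fibres. A partition of unity gives a section, which is a transversal in the class $c$ of $g$.

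For any transversal $L_c$ in $c$, the claim gives a circle in $P(L,L_c)$ of degree 1 over $L$ and of degree $k$ over $L_c$. Twist the connection of $V$ by $-\kappa t\,dx$ along this circle, and push it forward to $L_c$. The inclusions of the fibres, supported on this circle, are then horizontal. So are the projections, supported on the reversed circle. These two maps are mutually inverse. ∎

Choose a transversal $L_c$ in every primitive class $c$ which contains one. Let $E_{c,\lambda,n}$ be the bundle of the brane on $L_c$ whose monodromy is the Jordan block of size $n$ with eigenvalue $\lambda\in\mathbb C^\times$. By Lemma 8(a), each $E_L$ is a direct sum of such bundles.

A holomorphic map between brane bundles is parallel on each component of the string space. It therefore vanishes on every interval which has a cut end. Let $\mathcal N$ consist of the holomorphic maps which vanish on all the circles.

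These maps form an ideal. Indeed, suppose that a term of (1) lies over a circle and has one factor on an interval. When we follow this term, it must stop, and it stops with both factors passing a singular point in opposite directions. One factor then has a cut end, so the term is identically zero.

By Lemma 8(b), the maps between the $E_{c,\lambda,n}$ modulo $\mathcal N$ are as follows. They are the maps of local systems on $L_c$ when the classes agree, and they are zero otherwise.

Next, $\mathcal N$ is nilpotent in each endomorphism algebra. Consider

$$\mathrm{Tr}\,f=\int_L\mathrm{tr}\,f(a,0,a)\,dx .$$

Choose a Hermitian metric on $V$, and put $f^*(\gamma)=f(\gamma^{-1})^*$ for bounded measurable sections with bounded $|t|$. Then $\mathrm{Tr}(f^*f)=\int|f|^2dx$, and $\mathrm{Tr}$ is the faithful finite trace on the von Neumann algebra of the measured foliation [2]. An idempotent is similar to a projection, so a nonzero idempotent has positive trace.

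The trace vanishes on $\mathcal N$, because the diagonal consists of circles. So $\mathcal N$ is an ideal without nonzero idempotents in a finite dimensional algebra, and it is nilpotent. It follows that the $E_{c,\lambda,n}$ have local endomorphism algebras and are pairwise nonisomorphic.

Finally, let $E$ be any holomorphic bundle, and write $E\oplus E'=\mathcal A^N$. Give $E'$ a holomorphic structure by composing $\bar\partial$ with the projection onto $E'$. The direct sum is then of the form $\bar\partial+A$ with $A\in\mathcal E(C_N,C_N)$. By Subsection 4.2 it is some $E_L$, and hence a sum of bundles $E_{c,\lambda,n}$. Idempotents split in the category of holomorphic bundles, so the Krull–Schmidt theorem applies to the summand $E$. We have proved the following.

**Theorem 3.** *Every nonzero holomorphic bundle over $\mathcal A$ is isomorphic to $E_L$ for some brane $L$. It is a finite direct sum of indecomposable bundles, which are unique up to order and isomorphism. The indecomposable bundles are the $E_{c,\lambda,n}$, where $c$ is a primitive free homotopy class in $S^\circ$ containing a transversal, $\lambda\in\mathbb C^\times$ and $n\ge1$. No two of them are isomorphic.*

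Given finitely many bundles, possibly with repetitions, we can represent them by generic small perturbations of the curves $L_c$. We choose the perturbations of the same $L_c$ so that they cross one another. By Lemma 8 these branes are in general position. Hence Theorem 2 computes the morphisms and compositions of arbitrary holomorphic bundles.

In particular we obtain a Riemann–Roch formula. The Euler characteristic of the morphism complex from $E_L$ to $E_{L'}$ is the algebraic intersection number of $L$ and $L'$, weighted by the ranks of the flat bundles.

## 5 Conclusions and Discussions

We have described the noncommutative leaf space of a translation surface by open strings with a one-sided boundary condition at the singular points. A change of D1-brane is a Morita equivalence. The holomorphic bundles are exactly the transversal D1-branes, and their products are the polygon counts (4). No Diophantine condition and no unique ergodicity is needed. When $\Sigma$ is the zero set of $\omega$, Lemma 3 shows that $m_1$ and $m_2$ agree with the counts on the closed surface.

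There are two differences from the torus. The structure constants are finite sums. The bundles are also labelled by homotopy classes rather than by homology classes. For example, take a torus with one marked point, and two straight transversals through a common base point which generate $\pi_1(S^\circ)$. Every cyclic positive word in them which is not a proper power gives its own family of indecomposable bundles.

Some questions are not settled here. Theorem 2 treats directed sequences in general position, and we have not derived formulas for nontransversal products, as [7] does for tori. For $k\ge3$, polygons in the closed surface can cover zeros of $\omega$, and (4) does not count them. Including them should require a deformation of $\mathcal A$. Finally, the boundary condition is not preserved by $f\mapsto f^*$, so $\mathcal A$ is not a $*$-algebra. A gauge theory on these bundles would therefore need additional structure.
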